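\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\jac}{\operatorname{Jac}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\begin{document}

\title[An elementary proof of rigidity of Lyapunov exponents]{An elementary proof of the rigidity of Lyapunov exponents for derived from Anosov diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

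\begin{abstract}
Let $f$ be a volume preserving diffeomorphism of $\T^d$ which is joined to a linear Anosov automorphism $A$ by a path of partially hyperbolic diffeomorphisms. J.~S.~Costa and A.~Tahzibi proved that the sum of the unstable Lyapunov exponents of $f$ is at most that of $A$, and that equality forces the volume to maximize unstable entropy. We give a short proof, based on one change of variables. The same argument gives their two other comparison theorems. In the one on dominated splittings, it removes the assumptions on integrability, on rates and on the signs of the exponents.
\end{abstract}

\maketitle

%----------------------------------------------------------
\section{Introduction}
%----------------------------------------------------------

Lyapunov exponents record how fast the derivative of a map grows along orbits. By the theorem of Oseledets they exist almost everywhere, and by the work of Ruelle and Pesin they control the entropy. For an automorphism $A$ of the torus they can be read from the eigenvalues. The flexibility program of J.~Bochi, A.~Katok and F.~Rodriguez Hertz asks how far they can move when $A$ is deformed.

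\begin{problem}[\cite{BKR}]
Let $A$ be a hyperbolic automorphism of $\T^d$ with positive exponents $\lambda_1,\dots,\lambda_u$. Is every list $\xi_1\geq\dots\geq\xi_u>0>\xi_{u+1}\geq\dots\geq\xi_d$ with zero sum and with $\xi_1+\dots+\xi_u\leq\lambda_1+\dots+\lambda_u$ realized by a conservative Anosov diffeomorphism homotopic to $A$?
\end{problem}

Upper bounds of this kind also hold for the strong unstable exponents of many partially hyperbolic maps. R.~Saghin and Z.~Xia \cite{SX} proved this near linear maps, and F.~Micena and A.~Tahzibi \cite{MT} on $\T^3$. Some domination is needed, by examples of P.~Carrasco and R.~Saghin \cite{CS}. J.~S.~Costa and A.~Tahzibi \cite{CT} obtained the bound in every dimension, on the whole partially hyperbolic component of $A$ and in two other settings. These are Theorems \ref{A}, \ref{B} and \ref{C} below.

The proof of the inequalities of Theorem \ref{A} in \cite{CT} rests on three results. M.~Rold\'an \cite{Ro} provides a closed form which is non-degenerate on the unstable bundle. A theorem of Saghin \cite{Sa} then identifies the unstable volume growth with a spectral radius in homology. Absolute continuity of the unstable foliation turns this into a bound on exponents. The last step can be replaced by the $C^1$ estimates for the integrated Jacobian due to Saghin \cite{Sa} and Y.~Zang \cite{Za}, but the homological theorem is still needed. For Anosov maps with expanding center, T.~Humbert \cite{Hu} has computed the volume growth by another route, which uses the dynamical coherence and global product structure proved by T.~Fisher, R.~Potrie and M.~Sambarino \cite{FPS}.

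Our proof of the inequalities uses no closed forms, currents, absolute continuity or dynamical coherence. We take a nonlinear projection $\pi$ of $\R^d$ to the strong unstable space of $A$ and consider the maps
$$
\pi_n=A^{-n}\circ\pi\circ f^n .
$$
They are locally bounded, uniformly in $n$, and they are injective on unstable leaves. Their Jacobians along the leaves therefore have bounded integrals on bounded sets. Up to a bounded factor, such a Jacobian is the unstable Jacobian of $f^n$ divided by that of $A^n$, and this gives the comparison. The same maps $\pi_n$ serve to construct $\pi$ along the path from $A$ to $f$. For the case of equality we quote the same general facts on unstable entropy as \cite{CT}.

Several ingredients are borrowed. The maps $\pi_n$ are modelled on the approximations to the semiconjugacy of J.~Franks \cite{Fr}, whose injectivity on strong leaves is studied in \cite{FPS}. Leaves are projected linearly to the unstable space of $A$, with a covering argument, in the proof of Theorem C of \cite{CT}. The device of iterating finitely many times to carry a transversality property along a path is used for foliations in \cite{FPS}, following Potrie, and for forms in \cite[Proposition 4.0.2]{Ro}. Fubini's theorem on disks tangent to a cone is a standard substitute for absolute continuity; see \cite{Za}. What we add is the observation that the smooth maps $\pi_n$ give the volume estimate directly, with no passage to a limit.

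%----------------------------------------------------------
\section{Definitions and Statements of Results}
%----------------------------------------------------------

We write $m$ for the volume on $\T^d$. If $T$ is a linear map defined on a $k$-dimensional Euclidean space, $\jac(T)\geq 0$ is the factor by which it multiplies $k$-dimensional volume. The angle between two subspaces is the least angle between nonzero vectors, one from each.

\begin{definition}
A continuous $Df$-invariant splitting $T\T^d=E\oplus F$ is \emph{dominated} if there are $C>0$ and $0<\nu<1$ with
\begin{equation}\label{dom}
\|Df^n|_{E(x)}\|\,\|(Df^n|_{F(x)})^{-1}\|\leq C\nu^n\qquad(x\in\T^d,\ n\geq1).
\end{equation}
\end{definition}

\begin{definition}
A $C^1$ diffeomorphism $f$ of $\T^d$ is \emph{partially hyperbolic} if it has a continuous invariant splitting $E^s\oplus E^c\oplus E^u$ such that, for some Riemannian norm and all unit vectors $v^\sigma\in E^\sigma(x)$,
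$$
\|Df\,v^s\|<\|Df\,v^c\|<\|Df\,v^u\|,\qquad \|Df\,v^s\|<1<\|Df\,v^u\|.
$$
The set of such maps with $\dim E^s=d_s$ and $\dim E^u=d_u$, with the $C^1$ topology, is denoted by $Ph_{d_s,d_u}$.
\end{definition}

The \emph{linearization} of $f$ is the linear automorphism $A$ homotopic to $f$. A partially hyperbolic $f$ is \emph{derived from Anosov} (DA) if $A$ is Anosov.

Suppose that $f$ preserves $m$ and that $F$ is a continuous invariant bundle. By the theorem of Oseledets, the exponents $\lambda_i^F(f,x)$ along $F$, counted with multiplicity, exist for $m$-a.e.\ $x$. They change sign when $f$ is replaced by $f^{-1}$, and
\begin{equation}\label{ose}
\sum_i\lambda_i^F(f,x)=\lim_{n\to\infty}\frac1n\log\jac(Df^n|_{F(x)}).
\end{equation}
For $F=E^u$ and $F=E^s$ we write $\lambda^u_i$ and $\lambda^s_i$.

\subsection{Lyapunov exponents of partially hyperbolic diffeomorphisms}

Let $h^u_\mu(f)$ be the unstable entropy of an invariant probability $\mu$, as defined in \cite{HHW}. The measure $\mu$ has \emph{$u$-maximal entropy} if it maximizes this number among all invariant probabilities.

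\begin{maintheorem}\label{A}
Let $f$ be a $C^1$ volume preserving DA diffeomorphism which is joined to its linearization $A$ by a path in $Ph_{d_s,d_u}$. Then, for $m$-a.e.\ $x$,
\begin{equation}\label{main}
\sum_{i=1}^{d_u}\lambda^u_i(f,x)\leq\sum_{i=1}^{d_u}\lambda^u_i(A)
\quad\text{and}\quad
\sum_{i=1}^{d_s}\lambda^s_i(f,x)\geq\sum_{i=1}^{d_s}\lambda^s_i(A).
\end{equation}
Suppose also that $f$ is $C^2$, and let $Z$ be the set where the first (resp.\ second) inequality is an equality. If $m(Z)>0$, then the normalized restriction $m_Z$ has $u$-maximal entropy for $f$ (resp.\ $f^{-1}$). In particular, equality almost everywhere is possible only if $m$ has $u$-maximal entropy for $f$ (resp.\ $f^{-1}$).
\end{maintheorem}

The last sentence is the strictness assertion of \cite[Theorem A]{CT}. For ergodic $m$ it says that the inequality is strict almost everywhere unless $m$ has $u$-maximal entropy. Without ergodicity, $m(Z)>0$ does not imply that $m$ itself has $u$-maximal entropy; see Remark \ref{example}.

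\begin{maintheorem}\label{B}
Let $f\in Ph_{d_s,d_u}$ be a $C^1$ volume preserving DA diffeomorphism whose linearization $A$ also lies in $Ph_{d_s,d_u}$. Assume that for $\sigma=s,u$ there is a subspace $P_\sigma\subset\R^d$ of dimension $d-d_\sigma$ with $\inf_x\angle(E^\sigma(x),P_\sigma)>0$. Then \eqref{main} holds for $m$-a.e.\ $x$.
\end{maintheorem}

Both theorems are stated in \cite{CT} for $C^2$ maps. The $C^1$ inequalities can also be deduced from \cite{Ro,Sa,Za}, so here only the proof is new.

\subsection{Lyapunov exponents of systems with dominated splitting}

In this subsection $E^s_A\oplus E^u_A$ is the full hyperbolic splitting of $A$, with dimensions $d_s$ and $d_u$.

\begin{maintheorem}\label{C}
Let $f$ be a $C^1$ volume preserving diffeomorphism homotopic to a linear Anosov automorphism $A$. Assume that $f$ has a dominated splitting $E\oplus F$ such that
\begin{enumerate}
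\item $\dim E=d_s$ and $\dim F=d_u$;
\item $E(x)\cap E^u_A=\{0\}$ and $F(x)\cap E^s_A=\{0\}$ for all $x$.
\end{enumerate}
Then, for $m$-a.e.\ $x$,
$$
\sum_{i=1}^{d_u}\lambda^F_i(f,x)\leq\sum_{i=1}^{d_u}\lambda^u_i(A)
\quad\text{and}\quad
\sum_{i=1}^{d_s}\lambda^E_i(f,x)\geq\sum_{i=1}^{d_s}\lambda^s_i(A).
$$
\end{maintheorem}

Theorem C of \cite{CT}, which applies to the examples of C.~Bonatti and M.~Viana \cite{BV}, is proved there by a separate argument using Pesin theory. It has four more hypotheses: $f$ is $C^2$; both bundles are integrable; the exponents are negative on $E$ and positive on $F$; and the rates of $Df$ on $E$ and $F$ are bounded in terms of those of $A$.

\subsection{Standard tools}\label{tools}

We use two textbook facts. First, a dominated splitting with given dimensions is unique, and it depends continuously on the point and on the map in the $C^1$ topology \cite[Appendix B]{BDV}. Second, if $f$ is partially hyperbolic, then $(E^s\oplus E^c)\oplus E^u$ is dominated and $E^u$ is tangent to an invariant foliation $W^u$ with complete $C^1$ leaves \cite{HPS}. We also use Hadamard's global inversion theorem, whose proof we recall.

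\begin{lemma}[Hadamard]\label{hadamard}
Let $W$ be a connected, complete, $k$-dimensional $C^1$ Riemannian manifold without boundary. If $p\colon W\to\R^k$ is $C^1$ and there is $b>0$ with $\|Dp\,v\|\geq b\|v\|$ for all $v\in TW$, then $p$ is a diffeomorphism.
\end{lemma}

\begin{proof}
The map $p$ is a local diffeomorphism, and a partial lift of a segment of length $\ell$ has length at most $\ell/b$. By completeness, segments lift in full. Fix $x_0\in W$ and let $q(y)$ be the end of the lift of $[p(x_0),y]$ starting at $x_0$. Nearby segments lift through the same finitely many local inverses, so $q$ is a continuous right inverse of $p$. Its image $\{x: q(p(x))=x\}$ is open and closed, hence equal to $W$.
\end{proof}

%----------------------------------------------------------
\section{Proof of Results}
%----------------------------------------------------------

All three theorems follow from one statement, whose setting is as follows. The automorphism $A$ has an invariant splitting $\R^d=S\oplus U$. The moduli of its eigenvalues on $U$ are larger than $1$ and larger than the moduli of its eigenvalues on $S$. The $C^1$ diffeomorphism $f$ is homotopic to $A$ and has a dominated splitting $E\oplus F$ with $\dim F=\dim U=k$. We use the same letters for lifts to $\R^d$, so that $f=A+\varphi$ with $\varphi$ periodic under $\Z^d$. Put
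$$
\Lambda=\log\jac(A|_U),\qquad J_n(x)=\jac(Df^n|_{F(x)}).
$$

A \emph{projection} is a map $\pi=L+\psi\colon\R^d\to U$, where $L$ is linear, $L|_U$ is the identity, and $\psi$ is $C^1$ and periodic. It is \emph{adapted} to $f$ if $D\pi(x)$ is injective on $F(x)$ for all $x$.

For $\alpha>0$, an \emph{$\alpha$-transversal} is a connected, $k$-dimensional, injectively immersed $C^1$ submanifold $W\subset\R^d$ without boundary, which is complete for the induced Riemannian metric and satisfies $\angle(T_xW,E(x))\geq\alpha$ for all $x\in W$.

\begin{theorem}\label{general}
Suppose that there is a projection $\pi$ adapted to $f$, and that every point of $\R^d$ lies on an $\alpha$-transversal for some $\alpha>0$. Then $\sup_n e^{-n\Lambda}\int_{\T^d}J_n\,dm<\infty$, and
$$
\limsup_{n\to\infty}\frac1n\log J_n(x)\leq\Lambda\qquad\text{for $m$-a.e.\ }x.
$$
\end{theorem}

We first record two properties of the maps $\pi_n=A^{-n}\circ\pi\circ f^n$.

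\begin{proposition}\label{maps}
Let $\pi$ be a projection adapted to $f$.
\begin{enumerate}
\item[(a)] Every $\pi_n$ is a projection, and $\|\pi_n(x)\|\leq K(1+\|x\|)$ with $K$ independent of $n$ and $x$.
\item[(b)] Given $\alpha>0$, there are $c>0$ and $n_0$ such that
$$
\jac(D\pi_n(x)|_V)\geq c\,e^{-n\Lambda}J_n(x)
$$
for all $n\geq n_0$, all $x$ and all $k$-planes $V$ with $\angle(V,E(x))\geq\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The linear maps $L_n=A^{-n}LA^n\colon\R^d\to U$ are the identity on $U$ and tend to zero on $S$, so they are uniformly bounded. From $f^n(x)=A^nx+\sum_{j=1}^nA^{n-j}\varphi(f^{j-1}x)$ we get
$$
\pi_n(x)=L_nx+\sum_{j=1}^nA^{-j}L_{n-j}\,\varphi(f^{j-1}x)+A^{-n}\psi(f^nx).
$$
The terms after the first are periodic. Their sum is bounded independently of $n$, because $\sum_j\|A^{-j}|_U\|<\infty$.

(b) The plane $V$ is the graph of a linear map $T\colon F(x)\to E(x)$, and $\|I+T\|\leq1/\sin\alpha$, where $I$ is the inclusion. By invariance of the splitting,
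$$
Df^n(x)\circ(I+T)=(I+T_n)\circ Df^n|_{F(x)},
$$
where $T_n=Df^n|_{E(x)}\circ T\circ(Df^n|_{F(x)})^{-1}$. Compose with $A^{-n}D\pi(f^nx)$ and take Jacobians:
$$
\jac(D\pi_n(x)|_V)\,\jac(I+T)=e^{-n\Lambda}\,\jac\big(D\pi(f^nx)\circ(I+T_n)\big)\,J_n(x).
$$
By continuity and periodicity, $D\pi$ is bounded and $\jac(D\pi|_F)\geq2a$ for some $a>0$. By \eqref{dom}, $T_n\to0$ uniformly in $x$ and $V$. So the middle factor on the right is at least $a$ for all $n$ beyond some $n_0$. Take $c=a\sin^k\alpha$.
\end{proof}

\begin{proposition}\label{volume}
Let $\pi$ be a projection adapted to $f$. Given $\alpha,R>0$, there are $C$ and $n_0$ such that every $\alpha$-transversal $W$ satisfies
$$
\int_{W\cap B(0,R)}J_n\,d\vol_W\leq Ce^{n\Lambda}\qquad(n\geq n_0).
$$
\end{proposition}

\begin{proof}
Take $c$ and $n_0$ from Proposition \ref{maps}(b) and fix $n\geq n_0$. By periodicity, $D\pi_n$ is bounded and $\inf J_n>0$. Thus $\pi_n|_W$ has bounded derivative and Jacobian bounded away from zero, so the inverse of its derivative is bounded. By Lemma \ref{hadamard}, $\pi_n\colon W\to U$ is a diffeomorphism. Changing variables,
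$$
c\,e^{-n\Lambda}\int_{W\cap B(0,R)}J_n\,d\vol_W\leq\vol_U\big(\pi_n(W\cap B(0,R))\big).
$$
By Proposition \ref{maps}(a), the right side is at most the volume of a ball of radius $K(1+R)$ in $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Fix $x\in\R^d$ and an $\alpha$-transversal $W$ through $x$. Since $E$ is uniformly continuous, there is $\delta>0$ such that $W+v$ is an $\alpha/2$-transversal whenever $\|v\|<2\delta$. Let $D\subset W\cap B(x,\delta)$ be a compact $k$-disk. For every $y\in D$ the ball $B(y,2\delta)$ contains $B(x,\delta)$, so Fubini's theorem gives
$$
\vol_W(D)\int_{B(x,\delta)}J_n(z)\,dz\leq\int_{\|v\|<2\delta}\left(\int_{D+v}J_n\,d\vol_{W+v}\right)dv.
$$
The right side is $O(e^{n\Lambda})$ by Proposition \ref{volume}, with $R=\|x\|+3\delta$. Finitely many balls $B(x,\delta)$ cover a fundamental domain, which proves the first assertion. It follows that $\sum_n n^{-2}e^{-n\Lambda}J_n$ is integrable, hence finite almost everywhere. This gives the second assertion.
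\end{proof}

The hypotheses of Theorems \ref{A}, \ref{B} and \ref{C} are preserved when $(f,A)$ is replaced by $(f^{-1},A^{-1})$ and the stable and unstable objects are exchanged. It is therefore enough to treat the first inequality in each. By \eqref{ose}, this inequality follows once the two hypotheses of Theorem \ref{general} are checked.

\subsection{Proof of Theorem \ref{B}}\label{proofB}

The partially hyperbolic splitting of $A$ is constant, by uniqueness. Take
$$
U=E^u_A,\qquad S=E^s_A\oplus E^c_A,\qquad F=E^u,\qquad E=E^s\oplus E^c .
$$
Then $\Lambda=\sum_i\lambda^u_i(A)$. The lifted unstable leaves of $f$ are $\alpha$-transversals, with $\alpha=\min_x\angle(F(x),E(x))$, and they cover $\R^d$.

Complements of $U$ are dense among subspaces of dimension $d-d_u$. Choose one, $P$, so close to $P_u$ that it is still transverse to every $F(x)$. The linear projection onto $U$ along $P$ is adapted to $f$. \qed

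\subsection{Proof of Theorem \ref{A}}

We keep the splittings and the transversals of Subsection \ref{proofB}. Only an adapted projection remains to be found.

The splittings vary continuously along the path. By compactness we can choose maps $A=f_0,f_1,\dots,f_r=f$ on it such that their splittings $E_i\oplus F_i$ satisfy
$$
\inf_x\angle(F_{i+1}(x),E_i(x))>0\qquad(0\leq i<r).
$$
The linear projection onto $U$ along $S$ is adapted to $f_0$. Suppose that $\pi$ is adapted to $f_i$. Apply Proposition \ref{maps} to $f_i$, with $V=F_{i+1}(x)$. It shows that, for large $n$, the map $A^{-n}\circ\pi\circ f_i^n$ is a projection adapted to $f_{i+1}$. After $r$ steps we have a projection adapted to $f$, and \eqref{main} follows.

\subsubsection{Maximizing measures}

For the case of equality we need two facts, valid for partially hyperbolic diffeomorphisms of any closed manifold.

\begin{enumerate}
\item[(i)] If $f$ is $C^1$ and $W^u(x,\delta)$ is the ball of small radius $\delta$ in the unstable leaf of $x$, then
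$$
\sup_\mu h^u_\mu(f)=\sup_x\limsup_{n\to\infty}\frac1n\log\vol\big(f^n(W^u(x,\delta))\big).
$$
Both sides equal the unstable topological entropy \cite{HHW}.
\item[(ii)] If $f$ is $C^2$ and $\mu\ll m$ is an invariant probability, then
$$
h^u_\mu(f)=\int\log\jac(Df|_{E^u})\,d\mu .
$$
Indeed, $\mu$ is a Gibbs $u$-state by \cite{BP}, and this is the entropy formula for such measures \cite[Theorem C and Corollary C.1]{HWZ}.
\end{enumerate}

The volume in (i) is the integral of $J_n$ over $W^u(x,\delta)$. Hence Proposition \ref{volume}, applied to the unstable leaves, gives $h^u_\mu(f)\leq\Lambda$ for every invariant $\mu$. The set $Z$ is invariant. If $m(Z)>0$, then (ii), \eqref{ose} and Birkhoff's theorem give
$$
h^u_{m_Z}(f)=\int\sum_{i=1}^{d_u}\lambda^u_i(f,x)\,dm_Z(x)=\Lambda .
$$
So $m_Z$ has $u$-maximal entropy, and Theorem \ref{A} is proved. \qed

\begin{remark}\label{example}
The following example, which is not used in the proofs, shows why the statement involves $m_Z$. Let $B=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Near $0$, the map $B^{-1}$ is the time-one map of a quadratic Hamiltonian. Cutting off this Hamiltonian and composing its flow with $B$, we get area preserving maps $g_t$ of $\T^2$ such that $g_0=B$ and $g_1$ is the identity on a small disk $\Delta$.

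Take $N$ large and a smooth path of area preserving maps $B_s$, all $C^1$ close to $B_0=B^N$, such that $B_1$ fixes $0$ with eigenvalues different from those of $B^N$. Then area is not the measure of maximal entropy of $B_1$ \cite{Bo}. By Pesin's formula, the positive exponent of $B_1$ is smaller than that of $B^N$. Let $\rho\colon\T^2\to[0,1]$ be smooth, supported in $\Delta$ and equal to $1$ on a smaller disk, and set
$$
f_t(x,y)=(B_{t\rho(y)}(x),\,g_t(y)).
$$
The horizontal expansion and contraction dominate $Dg_t$, so this is a path of volume preserving maps in $Ph_{1,1}$ starting at $A=B^N\times B$. For $f=f_1$, the first inequality in \eqref{main} is an equality where $y\notin\Delta$, and is strict almost everywhere on $\{\rho(y)=1\}$. Thus $m(Z)>0$, while $h^u_m(f)<\Lambda=h^u_{m_Z}(f)$ by (ii).
\end{remark}

\subsection{Proof of Theorem \ref{C}}

Take $S=E^s_A$ and $U=E^u_A$. Since $F(x)\cap S=\{0\}$ for all $x$, the linear projection onto $U$ along $S$ is adapted to $f$. Since $E(x)\cap U=\{0\}$ for all $x$, compactness gives $\alpha=\min_x\angle(U,E(x))>0$. The affine planes $x+U$ are then $\alpha$-transversals, and Theorem \ref{general} applies. \qed

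\end{document}
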